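\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A spectral polynomial Bogolyubov theorem]{A spectral polynomial Bogolyubov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every non-empty $A\subseteq\F_2^n$ the sumset $A+A+A$ contains a
subcube of codimension at most $36\lambda(A)$, where $\lambda(A)$ is the first
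Dirichlet eigenvalue of $A$ in the hypercube. This is the bound of the polynomial
Bogolyubov conjecture, with $\log(1/\alpha)$ replaced by the larger side of the
logarithmic Sobolev inequality. Both the linear dependence and the number of summands
are optimal. It follows that the conjecture itself, which remains open, is equivalent
to the existence of a single basis of almost-periods. We also prove a counting lemma
and extend the theorem to direct products of arbitrary finite groups. There it gives
a polynomial Bogolyubov theorem for the commutator subgroup under a density hypothesis
alone.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Chang's lemma \cite{Chang} was introduced to sharpen one step in the proof of Freiman's
theorem. That step is Bogolyubov's lemma \cite{Bog}, which finds an exact algebraic
structure inside an iterated sumset of a dense set. How large this structure must be is
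still unknown. Writing $kA$ for the sum of $k$ copies of $A$, the expected answer in the
finite field model is the following (see \cite[Problem 50]{Green} and
\cite[Conjecture 1]{HKL}).

\begin{conj}[Polynomial Bogolyubov conjecture]\label{conj:PB}
There are constants $k$ and $C$ such that, for every $A\subseteq\F_2^n$ of density
$\alpha>0$, the set $kA$ contains a subspace of codimension at most $C\log(1/\alpha)$.
\end{conj}

Chang's lemma gives codimension $O(\alpha^{-1}\log(1/\alpha))$ in $4A$. Sanders
\cite{Sanders}, building on the almost-periodicity method of Croot and Sisask \cite{CS},
obtained $O(\log^4(2/\alpha))$. Very recently, Fei \cite{Fei} and Hosseini, Kelley and
Lovett \cite{HKL} lowered the exponent to $3$. The exponent $2$ has been reached for $8A$
in \cite{HKL}, and for $12A$ by Polcyn, Reiher and Schoen \cite{PRS}. On the other hand,
\cite[Theorem 4]{HKL} shows that this approach has a limit: for each fixed $k\ge2$, a
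subspace under which the $k$-fold convolution of $\mathbf 1_A$ is almost periodic in
total variation may need codimension of order $\log^{k/(k-1)}(1/\alpha)$.

We do not prove Conjecture~\ref{conj:PB}, and for arbitrary subsets of $\F_2^n$ we do not
improve the bounds just quoted. What we prove is the conjectured linear bound, with three
summands, in terms of a spectral parameter of $A$. The argument is not subject to the
obstruction of \cite{HKL}. We present it first in $\F_2^n$ and treat other groups in
Section~\ref{sec:groups}.

Let $e_1,\dots,e_n$ be the standard basis of $\F_2^n$, and let $|\xi|$ denote Hamming
weight. A \emph{subcube} of codimension $r$ is a set obtained by fixing $r$ coordinates.
We put $\chi_\xi(x)=(-1)^{\langle\xi,x\rangle}$ and
$\widehat\psi(\xi)=\E_x\psi(x)\chi_\xi(x)$. The uniform probability measure on a set $S$
is denoted by $\mu_S$, and logarithms are natural unless a base is shown. The normalized
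total influence of a non-zero function $\psi:\F_2^n\to\R$ is
\[
R(\psi)=\frac{\sum_{i=1}^n\sum_x\bigl(\psi(x)-\psi(x+e_i)\bigr)^2}{4\sum_x\psi(x)^2}
=\frac{\sum_\xi|\xi|\,\widehat\psi(\xi)^2}{\sum_\xi\widehat\psi(\xi)^2},
\]
and the \emph{first Dirichlet eigenvalue} of a non-empty set $A$ is
\[
\lambda(A)=\min\{R(\psi):\psi\ne0,\ \supp\psi\subseteq A\}.
\]
Gross's logarithmic Sobolev inequality \cite{Gross} states that
$\E\psi^2\log\psi^2\le2R(\psi)$ whenever $\E\psi^2=1$. Hence every set of density
$\alpha$ satisfies
\begin{equation}\label{eq:LS}
\log(1/\alpha)\le2\lambda(A).
\end{equation}

\subsection{Subcubes in threefold sumsets}
Our main result shows that the conjecture is true when the left-hand side of
\eqref{eq:LS} is replaced by the right-hand side.

\begin{thm}[Spectral Bogolyubov theorem]\label{thm:main}
Let $A_1,A_2,A_3\subseteq\F_2^n$ be non-empty. Then $A_1+A_2+A_3$ contains a subcube $H$
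with
\[
\codim H\le12\bigl(\lambda(A_1)+\lambda(A_2)+\lambda(A_3)\bigr).
\]
Moreover, there are probability measures $\nu_j$ supported on $A_j$ such that
$\nu_1*\nu_2*\nu_3=\mu_H$.
\end{thm}

Let $c(A)$ be the least codimension of a subcube contained in $A$. A subcube of
codimension $r$ has eigenvalue $r/2$, so we obtain
\[
2\lambda(A)\le c(A)\qquad\text{and}\qquad c(3A)\le36\lambda(A).
\]
Thus, up to constant factors in the codimension and in the number of summands, an
eigenvalue determines the largest subcube in an iterated sumset. Minimizing over bases
gives the same characterization for affine subspaces. Subcubes show that the linear
dependence is best possible. Two summands do not suffice: there are sets with
$\lambda(A)=O(1)$ for which $A+A$ contains no affine subspace of codimension less than
$\sqrt n$ (Remark~\ref{rem:sharp}).

In particular, Conjecture~\ref{conj:PB} holds for every class of sets for which
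\eqref{eq:LS} is tight up to a constant factor in some basis. The sets used in \cite{HKL}
to limit almost-periodicity form such a class. There is no conflict with that result,
because the measures $\nu_j$ are chosen by the proof and need not be uniform on $A_j$.

\subsection{Almost-periods and polynomials}
Carenini and Franchi \cite{CF} strengthened Chang's lemma by showing that, for some
subspace $V$ of small dimension, the cosetwise norm
\[
\E_{y\in\F_2^n/V^\perp}\bigl|\E_{x\in y+V^\perp}\mathbf 1_A(x)\chi_\xi(x)\bigr|
\]
is small for all $\xi\notin V$. They observe that such a bound carries more information
as $V$ grows. Our starting point is the extreme case $V^\perp=\{0,v\}$. There the norm
equals $\alpha\,\delta_v(\mu_A)$, where for a probability measure $p$ we write
\[
\delta_v(p)=\frac12\sum_x|p(x)-p(x+v)|.
\]
Controlling this quantity on a set of generators is enough to produce a subspace.

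\begin{cor}\label{cor:periods}
Let $p$ be a probability measure supported on $A\subseteq\F_2^n$, let
$v_1,\dots,v_m\in\F_2^n$, and let $t\ge1$ be an integer. Then $3tA$ contains a coset of
$\operatorname{span}\{v_i:i\notin J\}$ for some set $J$ with
\[
|J|\le18\sum_{i=1}^m\delta_{v_i}(p)^t.
\]
\end{cor}

In \cite{Sanders,HKL} the almost-periods have to form a dense set, so that Chang's lemma
can be applied to it. Here a single basis is enough, and nothing is assumed about sums
of the $v_i$. This weaker form of almost-periodicity loses nothing.

\begin{cor}\label{cor:equiv}
Conjecture~\ref{conj:PB} holds if and only if there are constants $k,t,C$ with the
following property. For every $A\subseteq\F_2^n$ of density $\alpha>0$, there are a
probability measure $p$ supported on $kA$ and a basis $v_1,\dots,v_n$ such that
$\sum_i\delta_{v_i}(p)^t\le C\log(1/\alpha)$.
\end{cor}

The support of a real polynomial of degree $d$ in the coordinates has eigenvalue at most
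$d$. For polynomials, the coordinates may be replaced by any family of characters without
short relations, even one with far more than $n$ members.

\begin{cor}\label{cor:poly}
Let $d\ge1$, and let $\Gamma\subseteq\F_2^n$ be a set all of whose subsets of size at
most $36d$ are linearly independent. Let $\psi:\F_2^n\to\R$ be a non-zero function that
is a polynomial of degree at most $d$ in the characters $\chi_\gamma$, $\gamma\in\Gamma$.
If $A\supseteq\supp\psi$, then $3A$ contains an affine subspace of codimension at most
$36d$.
\end{cor}

\subsection{Counting}
Applications of Bogolyubov's lemma often need many representations of each sum. Our
construction provides them, because the measures $\nu_j$ can be taken to have large
entropy.

\begin{prop}[Counting lemma]\label{prop:count}
Let $A_1,A_2,A_3\subseteq\F_2^n$ be non-empty, and put $\Lambda=\sum_j\lambda(A_j)$.
There is a subcube $H\subseteq A_1+A_2+A_3$ of codimension at most $45\Lambda$ such that,
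for every $\eta\in(0,1)$, all but at most $\eta|H|$ of the points $x\in H$ satisfy
\[
\bigl|\{(a_1,a_2,a_3)\in A_1\times A_2\times A_3:a_1+a_2+a_3=x\}\bigr|
\ge e^{-(45\Lambda+1)/\eta}\,\frac{|A_1||A_2||A_3|}{2^n}.
\]
\end{prop}

\subsection{Structure of the paper}
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The counting lemma
and the three corollaries are deduced in Section~\ref{sec:cons}. In
Section~\ref{sec:groups} we pass to direct products of arbitrary finite groups. There we
show that if $A$ has density $\alpha$, then $A^6$ contains a coset of the product of all
but $O(\log(1/\alpha))$ of the commutator subgroups of the factors.
Section~\ref{sec:spread} shows that the absence of density increments does not force a
bounded sumset to fill the space.

\section{Proof of the spectral Bogolyubov theorem}\label{sec:proof}

We first place the argument among earlier ones. The proofs in \cite{Sanders,Fei,HKL,PRS}
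fix a convolution and show that it is almost invariant under a large subspace. We instead
remove one coordinate at a time. Suppose that one of three sets is replaced by the
intersection of its two slices, and the other two by the unions of their slices. Then
every sum of the new sets lifts to both values of the removed coordinate. This is a form
of Dyson's $e$-transform, and a similar choice of one section and several projections
drives Talagrand's inequality for control by several points \cite{Talagrand}.

To iterate this step we use the fact that sorting the two slices does not increase the
other influences, which is familiar from shifting arguments such as that in \cite{KKL}.
To our recollection, a similar splitting into maxima and minima, tracked in total
variation, appears in recent work of Guo, Fang and Lu and of Karingula and Lovett on the
Koml\'os conjecture. Our argument makes the choice between intersection and union at
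random, with probabilities for which the total influence does not increase on average.
The three choices are coupled so that an intersection always occurs. If no such coupling
exists, the coordinate has large influence, and this pays for fixing it.

For a function $u:\F_2^n\to[0,\infty)$, define
\[
I_i(u)=\frac14\sum_x\Bigl(\sqrt{u(x)}-\sqrt{u(x+e_i)}\Bigr)^2,
\qquad I(u)=\sum_{i=1}^nI_i(u).
\]
Then $I(su)=sI(u)$ for $s\ge0$, and $I(p)=R(\sqrt p)$ for a probability measure $p$.
Since $R(|\psi|)\le R(\psi)$, the eigenvalue $\lambda(A)$ is the minimum of $I(p)$ over
probability measures supported on $A$. We write
$D(\nu\|\mu)=\sum_x\nu(x)\log(\nu(x)/\mu(x))$ for relative entropy, and abbreviate it to
$D(\nu)$ when $\mu$ is uniform on the whole space. The statement suited to induction is
the following.

\begin{thm}\label{thm:random}
Let $p_1,p_2,p_3$ be probability measures on $\F_2^n$. On some finite probability space
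there are random probability measures $\nu_1,\nu_2,\nu_3$ and a random subcube $H$ such
that
\begin{enumerate}
\item[(i)] $\nu_1*\nu_2*\nu_3=\mu_H$ for every outcome;
\item[(ii)] $\E\nu_j=p_j$ for each $j$;
\item[(iii)] $\E\codim H\le12\sum_jI(p_j)$;
\item[(iv)] $\E D(\nu_j)\le8I(p_j)+(\log2)\,\E\codim H$ for each $j$.
\end{enumerate}
\end{thm}

Outcomes of probability zero are always discarded, so (ii) implies
$\supp\nu_j\subseteq\supp p_j$. Theorem~\ref{thm:main} follows by choosing $p_j$ on $A_j$
with $I(p_j)=\lambda(A_j)$ and taking an outcome for which $\codim H$ is at most its mean.

\begin{lem}\label{lem:split}
Let $p$ be a probability measure on $\F_2^n$, where $n\ge1$. For $y\in\F_2^{n-1}$ put
$a(y)=p(y,0)$ and $b(y)=p(y,1)$. Let $m=\min(a,b)$, $M=\max(a,b)$ and
$\delta=\sum_y|a(y)-b(y)|$. Then $m$ and $M$ have total masses $(1-\delta)/2$ and
$(1+\delta)/2$, and
\begin{gather}
I(m)+I(M)\le I(a)+I(b)=I(p)-I_n(p),\label{eq:sort}\\
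\delta^2\le4I_n(p),\qquad
\sum_{y:\,M(y)>0}\frac{(a(y)-b(y))^2}{M(y)}\le8I_n(p).\label{eq:bias}
\end{gather}
\end{lem}

\begin{proof}
The masses follow from $m+M=a+b$ and $M-m=|a-b|$. By the rearrangement inequality,
sorting two real vectors into the same order does not increase the Euclidean distance
between them. Apply this to the values of $(\sqrt a,\sqrt b)$ at $y$ and at $y+e_i$, and
sum over $y$ and over $i<n$. This gives the inequality in \eqref{eq:sort}, and the
equality there is immediate from the definition.

Next, $\sum_y(\sqrt a-\sqrt b)^2=2I_n(p)$ and
$|a-b|=|\sqrt a-\sqrt b|(\sqrt a+\sqrt b)$. The first bound in \eqref{eq:bias} follows
from the Cauchy--Schwarz inequality and $\sum_y(\sqrt a+\sqrt b)^2\le2$. The second
follows from $(\sqrt a+\sqrt b)^2\le4M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We use induction on $n$, the case $n=0$ being trivial. Let $a_j,b_j,m_j,M_j,\delta_j$ be
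the quantities that Lemma~\ref{lem:split} attaches to $p_j$.

\medskip
\emph{Case 1: $\delta_1+\delta_2+\delta_3>1$.} We fix the last coordinate. By
\eqref{eq:bias},
\begin{equation}\label{eq:pay}
12\sum_jI_n(p_j)\ge3\sum_j\delta_j^2\ge\Bigl(\sum_j\delta_j\Bigr)^2>1.
\end{equation}
Choose independent bits $z_j$, with $z_j$ distributed as the last coordinate under $p_j$.
Let $p_j'$ be the law of the first $n-1$ coordinates under $p_j$, conditioned on the last
being $z_j$. By homogeneity,
\[
\E I(p_j')=I(a_j)+I(b_j)=I(p_j)-I_n(p_j).
\]
Given the bits, apply the induction hypothesis to $p_1',p_2',p_3'$ to obtain $\nu_j'$ and
$H'$. Let $\nu_j$ be the product of $\nu_j'$ with the point mass at $z_j$, and put
$H=H'\times\{z_1+z_2+z_3\}$. Properties (i) and (ii) are clear. By \eqref{eq:pay},
\[
\E\codim H\le1+12\sum_j\bigl(I(p_j)-I_n(p_j)\bigr)\le12\sum_jI(p_j),
\]
which is (iii). Since $D(\nu_j)=D(\nu_j')+\log2$ and $\codim H=\codim H'+1$, property
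(iv) also follows.

\medskip
\emph{Case 2: $\delta_1+\delta_2+\delta_3\le1$.} We make the last coordinate free. The
three numbers $(1-\delta_j)/2$ lie in $[0,1/2]$ and have sum at least $1$. We can
therefore cover a circle of length $1$ by three arcs of these lengths. Pick a uniform
point of the circle. Call $j$ \emph{low} if the point lies in the $j$th arc, and
\emph{high} otherwise. Then $j$ is low with probability $(1-\delta_j)/2$, and at least one
index is always low.

Let $p_j'$ be the probability measure proportional to $m_j$ if $j$ is low, and to $M_j$
if $j$ is high. Each of these two functions is selected with probability equal to its
mass. Hence \eqref{eq:sort} gives
\begin{equation}\label{eq:mart}
\E I(p_j')=I(m_j)+I(M_j)\le I(p_j).
\end{equation}
Given the labels, apply the induction hypothesis to $p_1',p_2',p_3'$ to obtain $\nu_j'$
and $H'$. Put $H=H'\times\F_2$. For $y\in\supp\nu_j'$ define
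$\nu_j(y,z)=\nu_j'(y)K_j(z\mid y)$, where
\[
K_j(z\mid y)=
\begin{cases}
1/2&\text{if $j$ is low},\\[2pt]
\dfrac{p_j(y,z)-m_j(y)/2}{M_j(y)}&\text{if $j$ is high},
\end{cases}
\]
and let $\nu_j$ vanish elsewhere. In the second case $M_j(y)>0$, because
$\supp\nu_j'\subseteq\supp p_j'$. The two numerators are non-negative and add up to
$a_j(y)+b_j(y)-m_j(y)=M_j(y)$. Thus $\nu_j$ is a probability measure.

To check (i), let $(Y_j,Z_j)$ be independent with laws $\nu_j$. Then $Y_1+Y_2+Y_3$ is
uniform on $H'$. Given $Y_1,Y_2,Y_3$, the bits $Z_j$ are independent and at least one of
them is uniform, so their sum is uniform. Hence $\nu_1*\nu_2*\nu_3=\mu_H$.

For (ii), the conditional mean of $\nu_j'$ given the labels is $p_j'$. Therefore
\[
\E\nu_j(y,z)=\frac{m_j(y)}2+\Bigl(p_j(y,z)-\frac{m_j(y)}2\Bigr)=p_j(y,z).
\]
Property (iii) follows from \eqref{eq:mart}, as $\codim H=\codim H'$.

Finally, the chain rule gives
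\[
D(\nu_j)=D(\nu_j')+\sum_y\nu_j'(y)\,D\bigl(K_j(\cdot\mid y)\bigr).
\]
The sum vanishes if $j$ is low. If $j$ is high, then $K_j(\cdot\mid y)$ has probabilities
$(1\pm\theta)/2$ with $\theta=(a_j(y)-b_j(y))/M_j(y)$. Its relative entropy is at most
$\theta^2$, since $\log(1+s)\le s$. The mean of the sum is thus at most
$\sum_y(a_j-b_j)^2/M_j$, which is at most $8I_n(p_j)$ by \eqref{eq:bias}. Using the
induction hypothesis and \eqref{eq:sort}, we conclude that
\[
\E D(\nu_j)\le8\bigl(I(p_j)-I_n(p_j)\bigr)+(\log2)\,\E\codim H+8I_n(p_j).
\]
This is (iv).
\end{proof}

\begin{rem}\label{rem:sharp}
Ruzsa's niveau sets \cite{Ruzsa} show that three summands are needed. Put $S(x)=n-2|x|$
and $A=\{x:S(x)>\sqrt n\}$, with $n$ large. The function $\psi=\max(S-\sqrt n,0)$ changes
by at most $2$ along each edge, and $\E\psi^2$ is at least a constant multiple of $n$ by
the central limit theorem. Hence $\lambda(A)=O(1)$. Every point of $A+A$ has weight less
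than $n-\sqrt n$, whereas an affine subspace of codimension $r$ projects onto some $n-r$
coordinates and so has a point of weight at least $n-r$.

The sets in \cite[Theorem 4]{HKL} are products of $\log_2(1/\alpha)$ copies of
$\{x\in\F_2^m:|x|<m/2\}$, with $m$ odd. On one factor, the function $\max(m-2|x|,0)$ has
mean square $m/2$, and so has $R\le2$. Since $R$ is additive under tensor products, these
sets satisfy $\lambda(A)\le2\log_2(1/\alpha)$.
\end{rem}

\section{Proof of the counting lemma and the corollaries}\label{sec:cons}

The counting lemma is where we use the entropy bound in Theorem~\ref{thm:random}.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Apply Theorem~\ref{thm:random} to measures $p_j$ on $A_j$ with $I(p_j)=\lambda(A_j)$.
Since $12+8+36\log2<45$, some outcome satisfies
\[
\codim H+\sum_jD(\nu_j)\le45\Lambda.
\]
Put $P=\mu_{A_1}*\mu_{A_2}*\mu_{A_3}$. As $\nu_j$ is supported on $A_j$, we have
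$D(\nu_j\|\mu_{A_j})\le D(\nu_j)$. The data processing inequality for the addition map
then gives
\[
D(\mu_H\|P)\le\sum_jD(\nu_j\|\mu_{A_j})\le45\Lambda.
\]
Let $T=(45\Lambda+1)/\eta$ and $B=\{x\in H:P(x)<e^{-T}2^{-n}\}$. This is exactly the set
where the claimed bound fails, and $P(B)\le e^{-T}$. Write $\beta=\mu_H(B)$. Data
processing for the indicator of $B$ gives
\[
45\Lambda\ge\beta\log\frac{\beta}{P(B)}+(1-\beta)\log\frac{1-\beta}{1-P(B)}
\ge\beta T-\log2.
\]
Hence $\beta\le\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periods}]
Write $\partial_vp(x)=(p(x)-p(x+v))/2$, so that $\delta_v(p)=\|\partial_vp\|_{\ell^1}$.
The operator $\partial_v$ commutes with convolution, and it is idempotent because
$v+v=0$. Hence $\partial_v(p^{*t})=(\partial_vp)^{*t}$, and
$\delta_v(p^{*t})\le\delta_v(p)^t$.

Let $\psi=\sqrt{p^{*t}}$, which is supported on $tA$ and has $\sum_x\psi(x)^2=1$. Since
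$(\sqrt a-\sqrt b)^2\le|a-b|$,
\[
\frac14\sum_x\bigl(\psi(x)-\psi(x+v_i)\bigr)^2\le\frac12\delta_{v_i}(p)^t.
\]
Define $\phi:\F_2^m\to\F_2^n$ by $\phi(z)=\sum_iz_iv_i$, and put
$\psi_x(z)=\psi(x+\phi(z))$. Summing the numerator and the denominator of $R(\psi_x)$
over $x$, we find an $x$ with $\psi_x\ne0$ and
$R(\psi_x)\le\frac12\sum_i\delta_{v_i}(p)^t$. Let $B=\supp\psi_x$. By
Theorem~\ref{thm:main}, the set $3B$ contains a subcube $H$ whose set $J$ of fixed
coordinates has size at most $18\sum_i\delta_{v_i}(p)^t$. Since $x+\phi(B)\subseteq tA$,
we have $x+\phi(H)\subseteq3tA$, and this is the required coset.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Suppose that $kA$ contains a subspace $V$. Take $p=\mu_V$ and extend a basis of $V$ to a
basis of $\F_2^n$. Then $\sum_i\delta_{v_i}(p)^t=\codim V$. Conversely, given $p$ and a
basis as in the statement, Corollary~\ref{cor:periods} places an affine subspace of
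codimension at most $18C\log(1/\alpha)$ in $3tkA$. The parallel linear subspace lies in
$6tkA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Define $\phi:\F_2^n\to\F_2^\Gamma$ by
$\phi(x)=(\langle\gamma,x\rangle)_{\gamma\in\Gamma}$. Then $\psi=\Psi\circ\phi$ for a
non-zero function $\Psi$ whose Fourier transform is supported in weights at most $d$. In
particular $R(\Psi)\le d$. Put $F=\Psi^2$, and normalize convolutions of functions by
averaging. Theorem~\ref{thm:main} gives a subcube $H\subseteq\F_2^\Gamma$ of codimension
at most $36d$ on which $F*F*F>0$.

The Fourier transform of $F$ is supported on subsets of $\Gamma$ of size at most $2d$.
By hypothesis, distinct subsets of this size have distinct sums. Composition with $\phi$
therefore only relabels the non-zero Fourier coefficients of $F$, and so
\[
\psi^2*\psi^2*\psi^2=(F*F*F)\circ\phi.
\]
It follows that $\phi^{-1}(H)\subseteq3A$. The elements of $\Gamma$ that index the fixed
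coordinates of $H$ are linearly independent. Hence $\phi^{-1}(H)$ is non-empty and has
the same codimension as $H$.
\end{proof}

\section{The spectral Bogolyubov theorem for products of finite groups}\label{sec:groups}

We now replace each factor $\F_2$ by an arbitrary finite group, with bounds that do not
depend on the factors. A large fibre is rarely contained in the support of a function, so
the minimum over the fibre is no longer useful. We use all the order statistics instead,
together with the fact that two subsets of a finite group whose sizes add up to more than
its order have product equal to the whole group.

Let $G=G_1\times\dots\times G_n$, and fix weights $w_1,\dots,w_n>0$. Let $E_i$ be the
operator that averages over the $i$th coordinate. With $\|\psi\|^2=\sum_x\psi(x)^2$, put
\[
R_w(\psi)=\frac{\sum_iw_i\|\psi-E_i\psi\|^2}{\|\psi\|^2},
\]
and let $\lambda_w(A)$ be the minimum of $R_w$ over non-zero real functions supported on
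$A$. For $G=\F_2^n$ and unit weights this is $\lambda(A)$. We shall use the identity
\begin{equation}\label{eq:var}
\|\psi-E_i\psi\|^2=\frac1{2|G_i|}\sum_{g\in G_i}\sum_{x\in G}\bigl(\psi(xg)-\psi(x)\bigr)^2.
\end{equation}

\begin{thm}\label{thm:groups}
Let $A_1,A_2,A_3\subseteq G$ be non-empty. Then $A_1A_2A_3$ contains a coset of
$\prod_{i\notin J}G_i$ for some set $J$ with
\[
\sum_{i\in J}w_i\le1296\bigl(\lambda_w(A_1)+\lambda_w(A_2)+\lambda_w(A_3)\bigr).
\]
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By \eqref{eq:var}, we may choose
$\psi_j\ge0$ supported on $A_j$ with $\|\psi_j\|=1$ and $R_w(\psi_j)=\lambda_w(A_j)$. Put
$\iota_j=\|\psi_j-E_n\psi_j\|^2$.

\medskip
\emph{Case 1: some $\iota_j$ exceeds $1/1296$.} By averaging, for each $j$ there is a
$g_j\in G_n$ such that the slice $\psi_j(\cdot,g_j)$ is non-zero and satisfies
\[
R_w\bigl(\psi_j(\cdot,g_j)\bigr)\le R_w(\psi_j)-w_n\iota_j.
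\]
The induction hypothesis for the supports of these slices gives a coset $H'$ and an index
set $J'$. Then $H'\times\{g_1g_2g_3\}\subseteq A_1A_2A_3$. The set $J=J'\cup\{n\}$ obeys
the required bound, since $1296\sum_j\iota_j>1$.

\medskip
\emph{Case 2: every $\iota_j$ is at most $1/1296$.} Put $N=|G_n|$. For $1\le r\le N$, let
$\psi_{j,r}(y)$ be the $r$th largest of the values $\psi_j(y,g)$ with $g\in G_n$. The
numbers $q_j(r)=\|\psi_{j,r}\|^2$ form a probability distribution on $\{1,\dots,N\}$.
Sorting does not increase Euclidean distances, so \eqref{eq:var} gives
\begin{equation}\label{eq:sortgen}
\sum_{r:\,q_j(r)>0}q_j(r)R_w(\psi_{j,r})\le R_w(\psi_j).
\end{equation}
By the triangle inequality,
\[
\sum_r\sqrt{\frac{q_j(r)}N}\ge\frac1{\sqrt N}\Bigl\|\sum_r\psi_{j,r}\Bigr\|
=\|E_n\psi_j\|=\sqrt{1-\iota_j}.
\]
By the Cauchy--Schwarz inequality, the total variation distance between distributions
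$q$ and $q'$ is at most $\bigl(1-(\sum_r\sqrt{q(r)q'(r)})^2\bigr)^{1/2}$. Hence $q_j$ is
within distance $\sqrt{\iota_j}\le1/36$ of the uniform distribution.

Let $Q_j$ be the probability measure on $(0,1]$ with density $Nq_j(r)$ on
$((r-1)/N,r/N]$. Each quarter $((\ell-1)/4,\ell/4]$ has $Q_j$-measure at least
$1/4-1/36=2/9$. If $Q_j^{\ell}$ denotes $Q_j$ conditioned on the $\ell$th quarter, we may
therefore write
\[
Q_j=\tfrac29\bigl(Q_j^2+Q_j^3+Q_j^4\bigr)+\tfrac13Q_j^*
\]
for some probability measure $Q_j^*$. Choose the list of labels $(4,2,*)$ with
probability $2/3$ and the list $(3,3,*)$ with probability $1/3$. Assign its entries to
$j=1,2,3$ in uniformly random order, and draw $u_j$ from $Q_j^\ell$, where $\ell$ is the
label of $j$. Each index receives each of the labels $2,3,4$ with probability $2/9$, so
$u_j$ has law $Q_j$. Moreover, two of the $u_j$ always have sum greater than $1$.

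Thus $r_j=\lceil Nu_j\rceil$ has law $q_j$, and two of the $r_j$ always have sum greater
than $N$. By \eqref{eq:sortgen}, we can fix values $r_1,r_2,r_3$ of positive probability
with
\[
\sum_jR_w(\psi_{j,r_j})\le\sum_jR_w(\psi_j).
\]
The induction hypothesis for the supports of the $\psi_{j,r_j}$ gives a coset $H'$ whose
index set $J$ obeys the required bound. Every element of $H'$ is a product $y_1y_2y_3$
with $\psi_{j,r_j}(y_j)>0$. The fibres $F_j=\{g:(y_j,g)\in A_j\}$ then satisfy
$|F_j|\ge r_j\ge1$. Two of them have sizes adding up to more than $N$. Fixing an element
of the remaining fibre and using the pigeonhole principle, we get $F_1F_2F_3=G_n$. Hence
$H'\times G_n\subseteq A_1A_2A_3$.
\end{proof}

Taking $G_i=\F_p$ gives a version of Theorem~\ref{thm:main} in $\F_p^n$, uniformly in
$p$, without the convolution identity. In the non-abelian directions of a group, density
alone bounds the eigenvalue of a product set. The reason is the dimension argument used
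by Gowers for quasirandom groups \cite{Gowers}. Let $G_i'$ be the commutator subgroup of
$G_i$. Let $D_i\ge2$ be the least dimension greater than $1$ of an irreducible complex
representation of $G_i$, with $D_i=2$ if $G_i$ is abelian.

\begin{cor}[Polynomial Bogolyubov theorem for commutator subgroups]\label{cor:comm}
Let $G_1,\dots,G_n$ be arbitrary finite groups, and let
$A,B\subseteq G_1\times\dots\times G_n$ have densities $\alpha,\beta>0$. Then $(AB)^3$
contains a coset of $\prod_{i\notin J}G_i'$ for some set $J$ with
\[
2^{|J|}\le\prod_{i\in J}D_i\le(\alpha\beta)^{-3888}.
\]
\end{cor}

If the factors have bounded order, the subgroup obtained has index
$(\alpha\beta)^{-O(1)}$ in the commutator subgroup of the product.

\begin{proof}
Put $f=\mathbf 1_A/\alpha$, $g=\mathbf 1_B/\beta$ and $\psi=f*g$, with convolutions and
Fourier transforms normalized by averaging. For an irreducible representation
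$\rho=\rho_1\otimes\dots\otimes\rho_n$ of dimension $d_\rho$, let
$m(\rho)=d_\rho\|\widehat\psi(\rho)\|_{\mathrm{HS}}^2$. Parseval's identity gives
$\sum_\rho m(\rho)=\E\psi^2\ge1$ and
$d_\rho\|\widehat g(\rho)\|_{\mathrm{HS}}^2\le1/\beta$. Therefore
\begin{equation}\label{eq:dim}
\sum_\rho d_\rho\,m(\rho)
\le\sum_\rho d_\rho\|\widehat f(\rho)\|_{\mathrm{HS}}^2\cdot
d_\rho\|\widehat g(\rho)\|_{\mathrm{HS}}^2\le\frac1{\alpha\beta}.
\end{equation}
Let $E_i'$ average over translations by $G_i'$. On the $\rho$-isotypic component it is
the identity if $\dim\rho_i=1$. Otherwise it is zero, since the vectors fixed by the
normal subgroup $G_i'$ form a proper subrepresentation of $\rho_i$. With $w_i=\log D_i$,
Jensen's inequality and \eqref{eq:dim} yield
\[
\frac{\sum_iw_i\|\psi-E_i'\psi\|^2}{\|\psi\|^2}
\le\frac{\sum_\rho m(\rho)\log d_\rho}{\sum_\rho m(\rho)}\le\log\frac1{\alpha\beta}.
\]
The numerator and denominator on the left both split over the cosets of
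$K=\prod_iG_i'$. Hence there are $x\in G$ and a non-empty $S\subseteq K$ with
$xS\subseteq AB$ and $\lambda_w(S)\le\log(1/\alpha\beta)$, the eigenvalue being computed
in $K$. Conjugation by $x$ preserves each factor of $K$, and so preserves $\lambda_w$.
Since
\[
(AB)^3\supseteq x^3\,(x^{-2}Sx^2)(x^{-1}Sx)\,S,
\]
the result follows from Theorem~\ref{thm:groups} in $K$.
\end{proof}

The same idea gives a sum-product statement in the ring $\F_q^n$, with multiplication
taken coordinatewise.

\begin{cor}
Let $q\ge3$ be a prime power, let $A\subseteq\F_q^n$ have density $\alpha>0$, and let
$S$ be a subset of $(\F_q^\times)^n$ of relative density $\sigma>0$. Then the threefold
sumset of $A+SA$ contains a coset of a coordinate subspace of codimension at most
$3888\log_{q-1}(1/\alpha^2\sigma)$.
\end{cor}

\begin{proof}
Put $f=\mathbf 1_A/\alpha$ and $\psi=f*\E_{s\in S}f(s^{-1}\cdot)$. This function is
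supported on $A+SA$ and has mean $1$. A frequency $\xi$ has $(q-1)^{|\xi|}$ images under
$(\F_q^\times)^n$. The Cauchy--Schwarz inequality and Parseval's identity therefore give
\[
\bigl|\E_{s\in S}\widehat f(s\xi)\bigr|^2\le\sigma^{-1}\alpha^{-1}(q-1)^{-|\xi|}.
\]
Thus $\sum_\xi(q-1)^{|\xi|}|\widehat\psi(\xi)|^2\le1/\alpha^2\sigma$. With unit weights,
Jensen's inequality gives $R_w(\psi)\le\log_{q-1}(1/\alpha^2\sigma)$, and
Theorem~\ref{thm:groups} applies.
\end{proof}

\section{A limitation of density increments}\label{sec:spread}

Call a set $A\subseteq\F_2^n$ of density $\alpha$ \emph{$\varepsilon$-spread} if
$|A\cap H|\le2^{\varepsilon\codim H}\alpha|H|$ for every affine subspace $H$. Maximizing
$2^{-\varepsilon\codim H}|A\cap H|/|H|$ over $H$ shows that every set becomes
$\varepsilon$-spread inside some affine subspace of codimension at most
$\varepsilon^{-1}\log_2(1/\alpha)$. Conjecture~\ref{conj:PB} would therefore follow if,
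for some fixed $k$ and $\varepsilon$, every $\varepsilon$-spread set satisfied
$kA=\F_2^n$. We show that this is false. The construction iterates a two-level example of
an intersecting spread family, of the kind found by Lovett, Solomon and Zhang \cite{LSZ}.

\begin{prop}\label{prop:tower}
For every $k\ge1$ and $\varepsilon\in(0,1)$ there are $n$ and a non-empty
$\varepsilon$-spread set $A\subseteq\F_2^n$ with $kA\ne\F_2^n$.
\end{prop}

\begin{proof}
Put $N_0=1$, $m_j=\lceil4k\varepsilon^{-1}2^{N_{j-1}}\rceil$ and $N_j=m_jN_{j-1}$ for
$1\le j\le k$. Take a rooted tree of height $k$ in which each vertex at height $j\ge1$
has $m_j$ children. Index the coordinates of $\F_2^N$, where $N=N_k$, by its leaves. Let
every internal vertex select one child, uniformly and independently. Let $Z_j$ be the set
of leaves at or below a child selected by a vertex of height $j$, and put
$Z=Z_1\cup\dots\cup Z_k$. Choose $y$ uniformly among the vectors vanishing on $Z$, and
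let $p$ be the law of $y$.

Take $y_1,\dots,y_k\in\supp p$, and for each $y_j$ fix selections that can produce it.
Descend from the root, following at height $j$ the selection belonging to $y_j$. Every
$y_j$ vanishes at the leaf reached. Hence $y_1+\dots+y_k$ is not the all-ones vector.

Let $H\subseteq\F_2^N$ be an affine subspace of codimension $r$. There is a set $S$ of
$r$ coordinates that are determined on $H$ by the others, so
$p(H)\le2^{-r}\,\E2^{|Z\cap S|}$. Let $s_c$ be the number of elements of $S$ at or below
a vertex $c$. Then
\[
\E2^{|Z_j\cap S|}
=\prod_{v\text{ of height }j}\Bigl(1+\frac1{m_j}\sum_{c\text{ child of }v}(2^{s_c}-1)\Bigr)
\le\exp\Bigl(\frac{r2^{N_{j-1}}}{m_j}\Bigr)\le e^{\varepsilon r/4k}.
\]
The sets $Z_j$ are independent, and therefore
\begin{equation}\label{eq:spread}
p(H)/|H|\le2^{\varepsilon r/2}\,2^{-N}.
\end{equation}

It remains to turn $p$ into a set. For large $n$, include each point
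$(y,u)\in\F_2^N\times\F_2^{n-N}$ in $A$ independently with probability $p(y)$. Then
$kA\ne\F_2^n$. An affine subspace of $\F_2^n$ of codimension $r$ projects, with fibres of
equal size, onto one of codimension at most $r$ in $\F_2^N$. By \eqref{eq:spread}, the
expected density of $A$ on it is at most $2^{\varepsilon r/2}2^{-N}$.

Fix $\eta\in(0,1/2)$ with $(1+\eta)/(1-\eta)\le2^{\varepsilon/2}$, and put
$r_0=\lceil(N+1)/\varepsilon\rceil$. There are at most $2^{(n+1)r_0}$ affine subspaces of
codimension at most $r_0$, and each has at least $2^{n-r_0}$ points. By Hoeffding's
inequality, for large $n$ we can choose $A$ so that its density on each of them is within
$\eta2^{-N}$ of the expected value. In particular $\alpha\ge(1-\eta)2^{-N}$. The required
inequality follows for $1\le r\le r_0$, and it is trivial for $r=0$. For $r>r_0$ it holds
because $2^{\varepsilon r}\alpha\ge1$.
\end{proof}

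Thus neither the almost-periodicity of a fixed convolution nor spreadness suffices on its
own for Conjecture~\ref{conj:PB}, whereas the criterion of Corollary~\ref{cor:equiv} is
equivalent to it. What is missing is a way to construct the measure and the basis in that
criterion for an arbitrary dense set. Entropy proofs of Chang's lemma control the bias of
each coordinate given the earlier ones. Theorem~\ref{thm:main} needs such control given
all the others, and we do not know whether a bounded number of sums always provides it.

\end{document}
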